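\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\title[Smooth finite-to-one extensions of rotations]{A short construction of
smooth isomorphic and finite-to-one extensions of arbitrary irrational rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haupt and J\"ager showed that certain Liouvillean circle rotations have smooth,
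totally strictly ergodic extensions to the two-torus which are
measure-theoretically $m$-to-one, have no new eigenvalues and, for $m\geq 2$, have
a singular continuous spectral component. Their proof is an Anosov--Katok
induction which controls the iterates of all finite lifts, together with a
sequence of periodic approximations.

We give a short proof which needs no induction and no estimates, and which works
over every irrational rotation. Baire's theorem combines two evident properties of
torus translations with one of parabolic circle maps, and all assertions are
deduced from these three properties.\medskip

\noindent{\em 2020 Mathematics Subject Classification.} 37B05 (primary), 37C05,
37A30 (secondary).
\end{abstract}

\maketitle

\section{Introduction}

An ergodic system with discrete spectrum is measurably just a group rotation, but
its topological models can be far from equicontinuous. Downarowicz and Glasner
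\cite{DG} proved that a minimal system is mean equicontinuous precisely when it is
uniquely ergodic and the map onto its maximal equicontinuous factor (MEF) is a
measure-theoretic isomorphism. They also found continuous skew products of this
kind in which no fibre over the MEF is a single point, so that the system is not
almost automorphic. Smooth examples are due to Haupt and J\"ager
\cite[Theorem~1.1]{HJ}, who obtained the following statement for certain
Liouvillean $\alpha$. We write $\T^1=\R/\Z$, $R_\alpha(x)=x+\alpha$ and
$\pi_1(x,y)=x$, and denote Lebesgue measure on $\T^1$ by $\lambda$.

\begin{thm}\label{t.one}
For every irrational $\alpha$ there is a $\cC^\infty$-diffeomorphism $\varphi$ of
$\T^2$ such that:
\begin{itemize}
\item[(a)] $\varphi$ is a skew product over $R_\alpha$.
\item[(b)] $\varphi$ is totally strictly ergodic and mean equicontinuous, and its
  MEF is $R_\alpha$, with factor map $\pi_1$.
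\item[(c)] Its invariant measure is $(\Id\times\gamma)_*\lambda$ for a measurable
  function $\gamma:\T^1\to\T^1$.
\end{itemize}
\end{thm}

The main result of \cite{HJ}, Theorem~1.2 there, is a finite-to-one counterpart.
It has since served as an ingredient in the realisation results of Liu \cite{Liu}.
We prove it, too, without any restriction on the irrational $\alpha$.

\begin{thm}\label{t.m}
For every irrational $\alpha$ and every $m\in\N$ there is a
$\cC^\infty$-diffeomorphism $\varphi$ of $\T^2$ such that:
\begin{itemize}
\item[(a)] $\varphi$ is a skew product over $R_\alpha$.
\item[(b)] $\varphi$ is totally strictly ergodic, its MEF is $R_\alpha$, and the
  factor map $\pi_1$ is measure-theoretically $m$-to-one.
\item[(c)] Its invariant measure is
  $\mu=\frac1m\sum_{j=1}^m(\Id\times\gamma_j)_*\lambda$, where the functions
  $\gamma_j:\T^1\to\T^1$ are measurable and $\gamma_i(x)\neq\gamma_j(x)$ for all
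  $x$ and $i\neq j$.
\item[(d)] The discrete spectrum of $\varphi$ is that of $R_\alpha$. On the
  orthogonal complement of the eigenfunctions, which is non-zero if $m\geq2$, the
  spectrum is purely singular continuous.
\end{itemize}
\end{thm}

For $m=1$, assertion (c) of course leaves no room for continuous spectrum.

The proof takes place in the closure of a smooth conjugacy class of
$R_\alpha\times\Id$, where all maps commute with $\sigma(x,y)=(x,y+1/m)$. It rests
on two observations. First, this closure contains products of $R_\alpha$ with
parabolic circle maps close to the identity. Their invariant measures already live
on $m$ graphs, so there is no need to build conjugacies which concentrate mass.
Secondly, for a generic $\varphi$ in the closure, the symmetry $\sigma$ is a
uniform limit of suitable iterates of $\varphi$. This one fact spreads the measure
evenly over the $m$ graphs, excludes new eigenvalues and makes the spectrum
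singular. It replaces both the control of all lifts and iterates and the
Katok--Stepin approximations in \cite{HJ}.

Several ingredients come from earlier work. The Baire category form of the
Anosov--Katok method \cite{AK} goes back to Fathi and Herman \cite{FH} and, for
skew products, to Glasner and Weiss \cite{GW}. The closest argument is that of
\cite[Section~3]{DG}, which treats $m=1$ in the $\cC^0$-topology by means of
Rokhlin towers. From there we take the use of the relative product and the
reduction of density to approximation of $R_\alpha\times\Id$. Keeping $\alpha$
fixed and using the resonances $k\alpha$ in place of rational numbers is the idea
of the fibred Anosov--Katok method; see Karaliolios, Xu and Zhou \cite{KXZ}, whose
induction uses the same two kinds of conjugacy as Lemma~\ref{l.models}. Property
(R) below is a variant of the uniform rigidity of Glasner and Maon \cite{GM}, in
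the spirit of essential values of cocycles \cite{Sch}, and it is classical that
rigid systems have singular spectrum. Finally, $\sigma$ is the deck transformation
of the $m$-fold covering used in \cite{HJ}, where it is also observed that the
$m$-th power of an eigenvalue must be an eigenvalue of $R_\alpha$. No result of
these papers is needed in the proofs.\medskip

\noindent{\em Structure of the article:} Section~\ref{s.prelim} collects standard
facts and introduces the space of skew products. Section~\ref{s.generic} shows that
three properties are generic in it. Theorems~\ref{t.one} and~\ref{t.m} are derived
from them in Sections~\ref{s.graphs} and~\ref{s.spectrum}.

\section{Preliminaries}\label{s.prelim}

Throughout, an irrational $\alpha$ and $m\in\N$ are fixed, $e(t)=\exp(2\pi it)$,
and $d$ is the usual metric on a torus. Invariant measures are Borel probability
measures. The textbook facts we use can be found in \cite{Aus,EW,Wal}.

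\subsection{Topological dynamics}

A homeomorphism $\varphi$ of a compact metric space is {\em strictly ergodic} if it
is minimal and uniquely ergodic or, equivalently, if it has only one invariant
measure and this has full support. It is {\em totally strictly ergodic} if all
$\varphi^j$, $j\geq1$, are strictly ergodic. It is {\em mean equicontinuous} if
$d(z_k,z_k')\to0$ implies $d_B(z_k,z_k')\to0$, where
\[
d_B(z,z')\ =\ \limsup_{n\to\infty}\frac1n\sum_{i=0}^{n-1}
d(\varphi^i(z),\varphi^i(z'))\ .
\]
The {\em MEF} is the equicontinuous factor through which all factor maps onto
equicontinuous systems pass. Every minimal equicontinuous system is conjugate to a
rotation of a compact abelian group.

A {\em skew product over $R_\alpha$} is a homeomorphism of $\T^2$ of the form
$\varphi(x,y)=(x+\alpha,\varphi_x(y))$. Its invariant measures project to $\lambda$,
as $R_\alpha$ is uniquely ergodic. Its {\em relative product} is the map
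\[
\varphi^{(2)}:\T^3\to\T^3\ ,\quad
(x,y,y')\mapsto(x+\alpha,\varphi_x(y),\varphi_x(y'))\ .
\]

\subsection{Spectral theory}

Given an invariant measure $\mu$ of $\varphi$, spectral notions refer to the
unitary operator $Uf=f\circ\varphi$ on $L^2(\mu)$. The {\em spectral measure} of
$f$ is the measure on the circle with Fourier coefficients
$\langle U^nf,f\rangle$. The space $L^2(\mu)$ is the orthogonal sum of the
subspaces $L^2_{\rm pp}$, $L^2_{\rm sc}$ and $L^2_{\rm ac}$ of functions with pure
point, singular continuous and absolutely continuous spectral measure, and
$L^2_{\rm pp}$ is the closed span of the eigenfunctions. If $\mu$ is ergodic, then
eigenvalues are simple and eigenfunctions have constant modulus. The eigenfunctions
of $R_\alpha$ are the multiples of $e(lx)$, $l\in\Z$, with eigenvalues
$e(l\alpha)$. The next lemma is standard.

\begin{lem}\label{l.standard}
Let $\varphi$ be a strictly ergodic skew product over $R_\alpha$ with invariant
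measure $\mu$. If every eigenfunction in $L^2(\mu)$ is a function of $x$ alone,
then $\varphi$ is totally strictly ergodic and its MEF is $R_\alpha$, with factor
map $\pi_1$.
\end{lem}

\begin{proof}
The eigenfunctions are those of $R_\alpha$, so no root of unity other than $1$ is
an eigenvalue. Let $\nu$ be $\varphi^j$-invariant. Then
$\frac1j\sum_{i=0}^{j-1}\varphi^i_*\nu=\mu$, so $\nu=g\mu$ with $0\leq g\leq j$ and
$U^jg=g$. The function $g$ is the sum, over the $j$-th roots of unity $\zeta$, of
$g_\zeta=\frac1j\sum_{i=0}^{j-1}\zeta^{-i}U^ig$, and $Ug_\zeta=\zeta g_\zeta$.
Hence $g=g_1$ is constant and $\nu=\mu$. As $\mu$ has full support, $\varphi^j$ is
strictly ergodic.

Let $p$ be a factor map onto a rotation of a compact abelian group. For every
character $\chi$, the function $\chi\circ p$ is a continuous eigenfunction. It
agrees with a multiple of some $e(lx)$ almost everywhere, hence everywhere. Since
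characters separate points, $p$ factors through $\pi_1$.
\end{proof}

\subsection{The closure of a conjugacy class}

Let
\[
\sigma(x,y)=(x,y+1/m)\qquad\text{and}\qquad T_\beta(x,y)=(x+\alpha,y+\beta)\ .
\]
With the $\cC^\infty$-topology, $\mathrm{Diffeo}^\infty(\T^2)$ is a completely
metrisable topological group. Let $\cG$ be the subgroup of all $H$ with
$\pi_1H=\pi_1$ and $H\sigma=\sigma H$, and put
\[
\cX\ =\ \overline{\{HT_0H^{-1}\mid H\in\cG\}}\ .
\]
This is a Baire space which is invariant under conjugation by $\cG$. Its elements
are skew products over $R_\alpha$ which commute with $\sigma$. If
$\cA\subseteq\cX$ is invariant under conjugation by $\cG$, then so is its closure,
and therefore
\begin{equation}\label{e.dense}
T_0\in\overline{\cA}\quad\Longrightarrow\quad\overline{\cA}=\cX\ .
\end{equation}

We approximate $T_0$ by two families of product maps. One consists of the
translations $T_\beta$. The other is $P_t=R_\alpha\times p_t$, where $p_t$ is the
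flow of $\dot y=\sin^2(\pi my)$ on $\T^1$.

\begin{lem}\label{l.models}
All the maps $T_\beta$ and $P_t$ belong to $\cX$.
\end{lem}

\begin{proof}
For $k\in\Z$, the shear $H(x,y)=(x,y+kx)$ lies in $\cG$, and
$HT_0H^{-1}=T_{k\alpha}$. As $\Z\alpha$ is dense in $\T^1$, every $T_\beta$ lies in
$\cX$.

For $\eps>0$, let $p_t^\eps$ be the flow of $v(y)=\eps+\sin^2(\pi my)$, and put
$h(y)=c\int_0^y ds/v(s)$, where $c$ is chosen so that $h(1)=1$. Since $v$ is
positive and $1/m$-periodic, $h$ defines a circle diffeomorphism with
$h(y+1/m)=h(y)+1/m$. Thus $H=\Id\times h$ lies in $\cG$. From $h'v=c$ we get
$h\circ p^\eps_t=h+ct$, so $R_\alpha\times p_t^\eps=H^{-1}T_{ct}H\in\cX$. Flows
depend smoothly on parameters, so letting $\eps\to0$ gives $P_t\in\cX$.
\end{proof}

\section{Three dense $G_\delta$-properties of skew products}\label{s.generic}

Let $\Delta=\{(x,y,y')\in\T^3\mid y-y'\in\frac1m\Z/\Z\}$.

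\begin{prop}\label{p.generic}
Each of the following properties holds on a dense $G_\delta$-subset of $\cX$.
\begin{itemize}
\item[(M)] $\varphi$ is minimal.
\item[(R)] There are integers $n_k\to\infty$ such that $n_k\alpha\to0$ in $\T^1$
  and $\varphi^{mn_k}\to\sigma$ uniformly.
\item[(P)] Every invariant measure of $\varphi^{(2)}$ is carried by $\Delta$.
\end{itemize}
Hence, by Baire's theorem, some $\varphi\in\cX$ has all three properties.
\end{prop}

\begin{proof}
{\em The $G_\delta$-property.} For an open set $W\subseteq\T^2$, the maps with an
orbit avoiding $W$ form a closed set, by compactness of $\T^2$. Letting $W$ run
through a countable base of non-empty open sets shows that (M) is $G_\delta$.

Property (R) says that for each $k\in\N$ there is $n\geq k$ with
$d(n\alpha,0)<1/k$ and $\sup_z d(\varphi^{mn}(z),\sigma(z))<1/k$. For fixed $k$,
this is an open condition.

Property (P) fails if and only if, for some $k\in\N$, there is a
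$\varphi^{(2)}$-invariant measure $\nu$ with
$\int d(\cdot,\Delta)\,d\nu\geq1/k$. For fixed $k$, this is a closed condition.
Indeed, if $\varphi_i\to\varphi$ and $\nu_i$ is such a measure for $\varphi_i$,
then any weak limit point of $(\nu_i)$ is such a measure for $\varphi$.
\smallskip

{\em Density.} Every $H\in\cG$ commutes with $\sigma$, and so its action on pairs
of points in the same fibre preserves $\Delta$. Hence all three properties are
invariant under conjugation by $\cG$. By \eqref{e.dense} and Lemma~\ref{l.models},
it suffices to verify each of them for maps $T_\beta$ or $P_t$ with arbitrarily
small $\beta$ or $t$.

If $\beta\notin\Q+\Q\alpha$, then Kronecker's theorem shows that $T_\beta$ is
minimal and provides $n_k\to\infty$ with $n_k(\alpha,\beta)\to(0,1/m^2)$ in $\T^2$.
So $T_\beta$ satisfies (M) and (R).

If $t>0$, then every forward orbit of $p_t$ converges to a zero of
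$\sin^2(\pi my)$, that is, to a point of $\frac1m\Z/\Z$. So $d(\cdot,\Delta)$ tends
to zero along every forward orbit of $P_t^{(2)}$. By dominated convergence, its
integral vanishes for every invariant measure, and $P_t$ satisfies (P).
\end{proof}

\section{Invariant graphs and mean equicontinuity: Proof of
Theorem~\ref{t.one}}\label{s.graphs}

From now on, $\varphi\in\cX$ satisfies (M), (R) and (P), and $(n_k)$ is as in (R).

\begin{prop}\label{p.graph}
The map $\varphi$ is strictly ergodic. Its invariant measure is
\[
\mu=\frac1m\sum_{j=1}^m(\Id\times\gamma_j)_*\lambda\ ,\qquad
\gamma_j=\gamma+j/m\ ,
\]
for a measurable function $\gamma:\T^1\to\T^1$. In particular, $f\in L^2(\mu)$ is a
function of $x$ alone if and only if $f\circ\sigma=f$.
\end{prop}

\begin{proof}
Let $\mu$ be any invariant measure, with disintegration
$\mu=\int\delta_x\times\mu_x\,d\lambda(x)$. Then $(\varphi_x)_*\mu_x=\mu_{x+\alpha}$
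almost surely, so $\int\delta_x\times\mu_x\times\mu_x\,d\lambda(x)$ is
$\varphi^{(2)}$-invariant. By (P) and Fubini's theorem, almost every $\mu_x$ is
carried by a single coset of $\frac1m\Z/\Z$. By (R), we have
$\sigma_*\mu=\lim_k\varphi^{mn_k}_*\mu=\mu$, so almost every $\mu_x$ is the uniform
distribution on its coset. This is the stated formula, where the measurable
function $\gamma$ is defined almost everywhere by $\gamma(x)\in[0,1/m)$ and
$e(m\gamma(x))=\int e(my)\,d\mu_x(y)$, and is $0$ elsewhere.

If $\mu'$ is another invariant measure, the same applies to $\mu'$ and to
$(\mu+\mu')/2$. Thus $\mu_x$ and $\mu_x'$ are almost surely uniform on the same
coset, and $\mu'=\mu$. Together with (M), this gives strict ergodicity.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{t.one}]
Take $m=1$. Then $\sigma=\Id$, so Proposition~\ref{p.graph} and
Lemma~\ref{l.standard} give everything except mean equicontinuity. The latter is a
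case of \cite[Theorem~2.1]{DG}, but can also be seen directly. Suppose that
$d(z_k,z_k')\to0$ and $d_B(z_k,z_k')\geq\eps>0$. A suitable weak limit point of the
empirical measures along the orbit of $(z_k,z_k')$ is a
$\varphi\times\varphi$-invariant measure $\nu_k$ with
$\int d(z,z')\,d\nu_k\geq\eps$. It is carried by the pairs with
$d(\pi_1z,\pi_1z')\leq d(z_k,z_k')$. A weak limit point $\nu$ of $(\nu_k)$ is
therefore carried by the pairs with $\pi_1z=\pi_1z'$, so it is an invariant measure
of $\varphi^{(2)}$. It satisfies $\int d(y,y')\,d\nu\geq\eps$, contrary to (P).
\end{proof}

\section{Eigenvalues and continuous spectrum: Proof of
Theorem~\ref{t.m}}\label{s.spectrum}

Now let $m$ be arbitrary. Assertion (a) holds for all elements of $\cX$.
Proposition~\ref{p.graph} gives (c), and thereby shows that $\pi_1$ is
measure-theoretically $m$-to-one. For the remaining claims, note that
$\varphi^{mn_k}\to\sigma$ and hence $\varphi^{m^2n_k}\to\sigma^m=\Id$ uniformly. It
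follows that
\begin{equation}\label{e.strong}
U^{mn_k}f\to f\circ\sigma\qquad\text{and}\qquad U^{m^2n_k}f\to f
\qquad\text{in }L^2(\mu)
\end{equation}
for continuous $f$. As all operators involved are isometries, \eqref{e.strong}
extends to every $f\in L^2(\mu)$.

\subsection{Absence of new eigenvalues}

Let $Uf=\zeta f$ with $f\neq0$. Since $\sigma$ commutes with $\varphi$ and
eigenvalues are simple, $f\circ\sigma=cf$ for a constant $c$, and $c^m=1$ because
$\sigma^m=\Id$. So the eigenfunction $f^m$ is $\sigma$-invariant, and thus a
function of $x$ alone. It follows that $\zeta^m=e(l\alpha)$ for some $l\in\Z$.
Using \eqref{e.strong} and $n_k\alpha\to0$, we obtain
\[
f\circ\sigma\ =\ \lim_{k\to\infty}\zeta^{mn_k}f\ =\
\lim_{k\to\infty}e(ln_k\alpha)f\ =\ f\ .
\]
Hence $f$ itself is a function of $x$ alone, and Lemma~\ref{l.standard} completes
the proof of (b). Moreover, the eigenfunctions of $\varphi$ are exactly those of
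$R_\alpha$, so $L^2_{\rm pp}$ is the space of $\sigma$-invariant functions. If
$m\geq2$, then $(x,y)\mapsto e(y)$ does not belong to this space, and so
$L^2_{\rm pp}\neq L^2(\mu)$.

\subsection{Singularity of the spectrum}

If $f\in L^2_{\rm ac}$, then \eqref{e.strong} and the Riemann--Lebesgue lemma give
\[
\|f\|^2\ =\ \lim_{k\to\infty}\langle U^{m^2n_k}f,f\rangle\ =\ 0\ .
\]
So the orthogonal complement of $L^2_{\rm pp}$ is $L^2_{\rm sc}$. This proves (d)
and finishes the proof of Theorem~\ref{t.m}.\qed

\begin{rem}
The proofs apply to every $\varphi\in\cX$ with (M), (R) and (P). Hence the
conclusions of Theorem~\ref{t.m}, and for $m=1$ those of Theorem~\ref{t.one}, hold
on a residual subset of $\cX$. By Lemma~\ref{l.models}, there are examples
arbitrarily $\cC^\infty$-close to any translation $T_\beta$.
\end{rem}

\end{document}
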